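\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\classNP}{\mathsf{NP}}
\newcommand{\classAPX}{\mathsf{APX}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ball}{\mathrm{Ball}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vc}{vc}

\title{An Approximation Scheme for the\\ Continuous Network Design Problem on Geometric Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{continuous (bilevel) network design problem}, CNDP, a planner buys edge capacities and pays their price plus the travel time of the resulting Wardrop equilibrium. The problem is $\classAPX$-hard. We show that this barrier disappears under two conditions modeled on road networks. First, the vertices lie in the plane, or in any metric of bounded doubling dimension. Second, the time needed to travel between two vertices is within a constant factor of their distance, for instance because a slow uncongested mode is always available.

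Under these conditions we compute a $(1+\epsilon)$-approximate design in randomized quasi-polynomial time. The graph and the number of commodities are arbitrary, and latencies are polynomials of bounded degree. The scheme allows existing capacities, nonlinear construction costs, a hard budget, discrete choices, edge closures and tolls on prescribed edges. The problem remains strongly $\classNP$-hard under both conditions, and it is $\classAPX$-hard if either is dropped. For the classical CNDP with no slow mode, and construction costs at most proportional to distance, we come within $1+\epsilon$ of the best design whose equilibrium has bounded slowdown.
\end{abstract}

\begin{center}
{\bf Keywords}: Bilevel optimization, Network design, Wardrop equilibrium,\\ Doubling metrics, Approximation schemes
\end{center}

\section{Introduction}

Drivers choose their own routes, and the standard prediction of the outcome is the equilibrium of Wardrop~\cite{Wardrop52}, in which only fastest paths are used. Anyone who changes a road network must anticipate how this equilibrium will move. Braess~\cite{Braess68} showed that a new road can even make everybody slower.

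The \emph{continuous network design problem} (CNDP), studied since the work of Abdulaal and LeBlanc~\cite{AL79} and surveyed in~\cite{YB98}, formalizes the planner's task. The latency of an edge is a function of its flow divided by its capacity, in practice a polynomial of degree four. The planner chooses capacities to minimize the equilibrium travel time, either plus the construction cost or subject to a budget.

The published performance guarantees for general networks stay a constant factor away from the optimum. When no capacity exists initially, Marcotte~\cite{Marcotte86} obtained the factor $5/4$ for affine latencies. Gairing, Harks and Klimm~\cite{GHK} improved it to $49/41$, obtained $1.418$ for degree four and $9/5$ for convex latencies, and proved that CNDP is $\classAPX$-hard. With existing capacities and a budget, Bhaskar, Ligett and Schulman~\cite{BLS} showed that $4/3$ is the best possible factor for affine latencies.

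The hard instances behind these results are unlike road networks. They join arbitrary places by edges of almost no latency, and closing an edge can put its endpoints infinitely far apart. Real intersections lie in the plane, vehicles have a top speed, and a congested trip takes a moderate multiple of its free-flow time. We ask whether these properties alone allow near-optimal designs to be computed.

\paragraph{Our Results and Used Techniques.}
We answer this question positively, in quasi-polynomial time. Let the vertices lie in a metric of bounded doubling dimension, and let no edge be faster than the distance between its endpoints. Edges may be long and may cross. Suppose also that users have a \emph{slow mode}, such as walking, that takes $\Gamma$ times the distance.

Our main result, Theorem~\ref{thm:main}, is a $(1+\epsilon)$-approximation for polynomial latencies of degree $\Delta$ that runs in time $\exp((\Gamma\Delta\log N/\epsilon)^{O(1)})$, where $N$ is the input length. It holds for any number of commodities, and a budget is respected exactly. It also applies without a slow mode if equilibrium travel times never exceed $\Gamma$ times the distance. To our knowledge this is the first approximation scheme for CNDP with arbitrary topology and arbitrarily many commodities.

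Two further theorems relax the hypotheses. For arbitrary latency functions and finitely many options per edge, we find a design that is no more expensive than an optimal design for $1+\epsilon$ times the traffic (Theorem~\ref{thm:bicriteria}). For the classical CNDP with linear construction costs at most proportional to distance, we need no slow mode and no promise about all designs. We then compete with the best design whose equilibrium slows travel down by at most a factor $\Gamma$ (Theorem~\ref{thm:plain}). Section~\ref{sec:hard} shows that neither condition of the main result can simply be dropped.

The algorithm is a dynamic program over a random hierarchy of clusters with portals, in the tradition of Arora~\cite{Arora98} and Talwar~\cite{Talwar04}. The usual analysis shows that a \emph{fixed} path is distorted little in expectation. This is not enough here. An equilibrium requires that \emph{no} shorter path exists, and users choose their paths after the design, which is chosen after the hierarchy.

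We overcome this in two steps. First, we replace the equilibrium constraint by a \emph{certificate}: a flow for slightly inflated demands together with edge lengths. Every certificate gives an upper bound on the equilibrium cost of its design, and every design has a nearly tight certificate. Second, we \emph{unfold} the network into a tree of overlapping clusters. The overlaps let every short path be followed in the tree with small detours. An edge in an overlap has several copies, but this is rare, and in a certificate conflicting lengths can be reconciled by taking their maximum.

\paragraph{Further Application.}
The planner's options on an edge can be very general, so the same algorithm treats several neighboring problems on geometric networks. These include the discrete network design problem, in which roads are either built or not, and the removal of edges to avoid Braess's paradox. On general networks the latter cannot be approximated better than $4/3$ for affine latencies unless $\mathsf P=\classNP$~\cite{Roughgarden06}. They also include second-best tolling, in which only prescribed edges can be tolled; see~\cite{HOS08,HKKM15}. All these instruments can be used at once.

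\paragraph{Further Related Work.}
The closest earlier result is the fully polynomial approximation scheme of~\cite{BLS} for one commodity on a series-parallel network. Fotakis, Kaporis and Spirakis~\cite{FKS12} gave an additive quasi-polynomial scheme for edge removal with one commodity and polynomially many paths, each with polylogarithmically many edges. Theorem~\ref{thm:bicriteria} is in the spirit of the comparison with twice the traffic by Roughgarden and Tardos~\cite{RT02}.

Our certificates rest on the potential of Beckmann, McGuire and Winsten~\cite{BMW56} and its convex dual. Meng, Yang and Bell~\cite{MYB01} used the optimal value of this potential to rewrite CNDP as a single-level program. Representing a point by several copies comes from the multi-embeddings of Bartal and Mendel~\cite{BM04} and the clan embeddings of Filtser and Le~\cite{FL21}. Our random partitions adapt those of C\u{a}linescu, Karloff and Rabani~\cite{CKR04}, with the analysis of~\cite{FRT04,MN07}.

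\section{Preliminaries}

Let $(V,\rho)$ be a metric space with $n\ge2$ points, and let $G=(V,E)$ be a directed graph without loops. Parallel edges are allowed. We write $\rho_e$ for the distance between the endpoints of $e$, and $\rho(P)$ for the sum of these distances along a walk $P$. Commodity $k\in K$ has demand $d_k>0$ from $s_k$ to $t_k\ne s_k$. We put
\[
\rho_k=\rho(s_k,t_k),\qquad \Lambda=\sum_{k\in K}d_k\rho_k .
\]

Each edge $e$ has a set of \emph{options}. An option $x_e$ specifies a construction cost $g_e(x_e)\ge0$, a toll $\tau_e(x_e)\ge0$ and a latency function $v\mapsto S_e(v,x_e)$. This function is either continuous and non-decreasing, or identically $\infty$, in which case the edge is \emph{closed}. A \emph{design} $x$ selects an option for every edge.

\begin{assumption}\label{ass}
\begin{enumerate}
\item[(i)] $S_e(v,x_e)\ge\rho_e$ for all edges, flows and options.
\item[(ii)] Every edge has a \emph{default option} of construction cost zero, whose toll and latency function are at least those of every other option.
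\item[(iii)] The metric has doubling dimension at most $\kappa$: every ball can be covered by $2^\kappa$ balls of half the radius.
\end{enumerate}
\end{assumption}

Points in the plane satisfy (iii) with a constant $\kappa$. We regard $\kappa$ as fixed, and constants in $O(\cdot)$ may depend on it. Applying (iii) repeatedly shows that, for $r\le R$,
\begin{equation}\label{eq:packing}
\text{a ball of radius $R$ has at most $(4R/r)^\kappa$ points at pairwise distance greater than $r$.}
\end{equation}
An \emph{$r$-net} is a maximal subset of $V$ with pairwise distances greater than $r$. Every point is within distance $r$ of it. Logarithms are binary.

A \emph{slow mode} of factor $\Gamma\ge1$ adds, for each ordered pair $p\neq q$, a toll-free \emph{slow link} from $p$ to $q$ of constant latency $\Gamma\rho(p,q)$. Edges and slow links together are called \emph{links}. A \emph{Wardrop flow} routes every commodity on paths that minimize latency plus toll, and $\W(x)$ is the set of Wardrop flows of design $x$. The routing cost and the construction cost are
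\[
C^R(v,x)=\sum_{\text{links }a}v_aS_a(v_a,x_a),\qquad C^Z(x)=\sum_{e\in E}g_e(x_e).
\]
With a slow mode, every $v\in\W(x)$ satisfies $\Lambda\le C^R(v,x)\le\Gamma\Lambda$.

\begin{definition}
The network design problem and its version with a budget $b\ge0$ are
\begin{align}
&\inf\,\{C^R(v,x)+C^Z(x): v\in\W(x)\},\tag{CNDP}\label{nd}\\
&\inf\,\{C^R(v,x): v\in\W(x),\ C^Z(x)\le b\}.\tag{bCNDP}\label{bnd}
\end{align}
In both cases $\OPT$ denotes the infimum.
\end{definition}

In a \emph{polynomial instance} of degree $\Delta\ge1$, an option is a pair of a capacity $z_e\in Z_e$ and a toll $\tau_e\in[0,\bar\tau_e]$. The latency is $\hat S_e(v/z_e)$ for a polynomial $\hat S_e$ of degree at most $\Delta$ with non-negative coefficients, and the edge is closed if $z_e=0$. The set $Z_e$ is finite or a closed interval, possibly unbounded; in the interval case $\hat S_e$ is not constant. The least element $z^0_e\ge0$ of $Z_e$ is the existing capacity. The construction cost is any non-decreasing function of $z_e$ that vanishes at $z_e^0$. The default option is $(z_e^0,\bar\tau_e)$. The CNDP of~\cite{Marcotte86,GHK} has $Z_e=[0,\infty)$, cost $\ell_ez_e$ and no tolls.

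\begin{remark}
The input has length $N$ and lists the distances as rational numbers. Construction costs are computable in polynomial time. For general latency functions we assume that the quantities $B_e$ and $B_e^*$ in \eqref{eq:B} can be evaluated to any precision in polynomial time, as they can for polynomials.
\end{remark}

\section{Hardness}\label{sec:hard}

We first show that a slow mode by itself does not make the problem easy. As in~\cite{GHK}, the reduction gives some commodities a private edge that they abandon when the edges of other commodities are too fast.

\begin{theorem}\label{thm:hard}
Consider \eqref{nd} with affine latencies, linear construction costs, no existing capacities, no tolls, and a slow mode of factor $\Gamma=3.1$. Under Assumption~\ref{ass}(i) and (ii) it is $\classAPX$-hard. It remains strongly $\classNP$-hard if (iii) also holds for a suitable constant $\kappa$.
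\end{theorem}

The proof is in the appendix. The slow mode cannot be dropped either. In the $\classAPX$-hard instances, declare the slow links to be ordinary edges with a single option, and place the vertices on a line at tiny distances. Then all of Assumption~\ref{ass} holds, and the problem is unchanged.

\section{Approximation}

Assumption~\ref{ass} is in force from now on, and $\epsilon\in(0,1]$. We prove three theorems.

\begin{theorem}\label{thm:main}
For polynomial instances of degree $\Delta$ with a slow mode of factor $\Gamma$, there is a randomized algorithm for \eqref{nd} and \eqref{bnd} with running time $\exp((\Gamma\Delta\log N/\epsilon)^{O(1)})$ and the following guarantee. With probability at least $1/2$, every Wardrop flow of the returned design has objective value at most $(1+\epsilon)\OPT$. The budget is never exceeded.
\end{theorem}

Suppose there is no slow mode, but in every Wardrop flow of every feasible design the cheapest $p$--$q$ path costs at most $\Gamma\rho(p,q)$ for all $p,q$. These flows remain Wardrop flows when slow links are added, so Theorem~\ref{thm:main} applies to such instances too.

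\begin{theorem}\label{thm:bicriteria}
Consider instances with a slow mode, no tolls, arbitrary latency functions and explicitly listed options. In time $\exp((\Gamma\log N/\epsilon)^{O(1)})$ and with probability at least $1/2$, one can find a feasible design for \eqref{nd} or \eqref{bnd} whose objective value is at most the optimum for the demands $(1+\epsilon)d_k$.
\end{theorem}

The third theorem concerns networks without a slow mode. If $Z_e=[z_e^0,\infty)$ and the construction cost is $\ell_e(z_e-z_e^0)$ with $\ell_e>0$, put
\[
w_e=\min_{y>0}\bigl(\hat S_e(y)+\ell_e/y\bigr),
\]
and put $w_e=\infty$ otherwise. This is the cost of serving one unit of flow in Marcotte's relaxation~\cite{Marcotte86}. A design has \emph{slowdown at most $\Gamma$} if, at its Wardrop flow, the fastest $p$--$q$ path takes time at most $\Gamma\rho(p,q)$ for all $p,q$.

\begin{theorem}\label{thm:plain}
Consider a polynomial instance of \eqref{nd} with no tolls and no slow mode. Suppose that for all $p,q$ some $p$--$q$ path has $\sum w_e\le\Gamma\rho(p,q)$. In the time of Theorem~\ref{thm:main} and with probability at least $1/2$, one can find a design whose total cost is at most $1+\epsilon$ times the infimum over all designs of slowdown at most $\Gamma$.
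\end{theorem}

\subsection{Certificates}

Fix $\eta\in(0,1]$ and $\lambda\ge\Gamma$. We take $\lambda=\Gamma$ except in the proof of Theorem~\ref{thm:plain}. For an edge $e$ and an option $x_e$ let
\begin{equation}\label{eq:B}
B_e(v,x_e)=\int_0^vS_e(y,x_e)\,\mathrm dy,\qquad
B_e^*(y,x_e)=\sup_{v\ge0}\bigl(yv-B_e(v,x_e)\bigr).
\end{equation}
The function $B_e^*$ is non-negative and non-decreasing in $y$. It vanishes for $y\le S_e(0,x_e)$, and it does not grow when the latency function is raised. For an open edge, $B_e(v,x_e)+B_e^*(S_e(v,x_e),x_e)=vS_e(v,x_e)$. Define
\[
h_e(x_e,u,L)=B_e(u,x_e)+\tau_e(x_e)\,u+B_e^*\bigl(L-(1+\eta)\tau_e(x_e),\,x_e\bigr).
\]

\begin{definition}
A \emph{certificate} $(x,u,L)$ consists of a design $x$, a flow $u$ on the links for the demands $(1+\eta)d_k$, and edge lengths $L_e\in[\rho_e,\Gamma\rho_e]$. Let $\dist_L$ denote distances when edges have length $L_e$ and each slow link $a$ has length $\Gamma\rho_a$. The \emph{value} of the certificate is
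\[
\val(x,u,L)=\sum_{e\in E}h_e(x_e,u_e,L_e)+\lambda\sum_{a\text{ slow}}\rho_au_a-\sum_{k\in K}d_k\dist_L(s_k,t_k).
\]
The certificate is \emph{short} if $u$ routes each commodity $k$ on simple paths $P$ with $\rho(P)\le\Gamma\rho_k$.
\end{definition}

No equilibrium condition is imposed on a certificate, yet its value bounds the equilibrium cost.

\begin{lemma}\label{lem:upper}
Every certificate satisfies $\eta\,C^R(v,x)\le\val(x,u,L)$ for all $v\in\W(x)$. If $u$ uses no slow link, this also holds for the Wardrop flows of the network without slow mode.
\end{lemma}

\begin{proof}
We may assume that the value is finite. Closed edges then carry no flow and can be ignored. For a slow link $a$ put $L_a=\Gamma\rho_a$ and $h_a=\Gamma\rho_au_a\le\lambda\rho_au_a$, in agreement with the formula for $h_e$. Let $c_a=S_a(v_a)+\tau_a$, suppressing the option. Convexity of $B_a$ and the definition of $B_a^*$ give
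\begin{align*}
h_a&\ge\bigl[B_a(v_a)+\tau_av_a+c_a(u_a-v_a)\bigr]+\bigl[(L_a-(1+\eta)\tau_a)v_a-B_a(v_a)\bigr]\\
&=c_a(u_a-v_a)+L_av_a-\eta\tau_av_a .
\end{align*}
Since $v$ uses only $c$-shortest paths, $\sum_ac_au_a\ge(1+\eta)\sum_ac_av_a$. Moreover $\sum_aL_av_a\ge\sum_kd_k\dist_L(s_k,t_k)$. Summing over the links yields $\val\ge\eta\sum_a(c_a-\tau_a)v_a=\eta\,C^R(v,x)$. For the second statement, sum over the edges only.
\end{proof}

Conversely, every equilibrium gives a nearly tight certificate.

\begin{lemma}\label{lem:lower}
\begin{enumerate}
\item[(a)] In a polynomial instance let $x=(z,\tau)$ and $v\in\W(x)$. Suppose that $\lambda=\Gamma$ or that $v$ uses no slow link. Then the design $(z,\tau/(1+\eta))$ has a short certificate of value at most $\eta(1+\eta)^\Delta C^R(v,x)$.
\item[(b)] Suppose there are no tolls and $\lambda=\Gamma$. Let $u$ be a Wardrop flow of $x$ for the demands $(1+\eta)d_k$. Then $x$ has a short certificate of value $\frac{\eta}{1+\eta}C^R(u,x)$.
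\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $u=(1+\eta)v$ and $L_e=\min\{S_e(v_e)+\tau_e,\Gamma\rho_e\}$. The paths used by commodity $k$ are simple and cost at most $\Gamma\rho_k$, so the certificate is short. Each edge has a parallel slow link. Hence taking the minimum changes no distance, and $L_e=S_e(v_e)+\tau_e$ whenever $v_e>0$. Therefore
\[
\sum_kd_k\dist_L(s_k,t_k)=\sum_{e}v_e(S_e(v_e)+\tau_e)+\Gamma\sum_{a\text{ slow}}\rho_av_a .
\]
With the scaled tolls, $h_e=B_e((1+\eta)v_e)+\tau_ev_e+v_eS_e(v_e)-B_e(v_e)$, read as $0$ if $v_e=0$. The tolls cancel, and the value equals
\[
\sum_e\bigl(B_e((1+\eta)v_e)-B_e(v_e)\bigr)+\bigl((1+\eta)\lambda-\Gamma\bigr)\sum_{a\text{ slow}}\rho_av_a .
\]
The term of edge $e$ is at most $\eta v_eS_e((1+\eta)v_e)\le\eta(1+\eta)^\Delta v_eS_e(v_e)$. The last term is $\eta$ times the travel time on slow links.

(b) Put $L_e=\min\{S_e(u_e),\Gamma\rho_e\}$. As in (a), the certificate is short and $h_e=u_eS_e(u_e)$. Its value is thus $C^R(u,x)-C^R(u,x)/(1+\eta)$.
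\end{proof}

The next lemma, proved in the appendix, removes the continuous choices.

\begin{lemma}\label{lem:finite}
Given a polynomial instance and $\gamma\in(0,1]$, one can compute, in time polynomial in $N,\Delta,\lambda,1/\gamma$, finite sets of options that contain default options and have the following property. In the situation of Lemma~\ref{lem:lower}(a), there is a short certificate that uses only these options, has construction cost at most $C^Z(x)$, and has value at most $\eta(1+\eta)^\Delta C^R(v,x)+\gamma\Lambda$.
\end{lemma}

\subsection{Unfolding the Network}

\begin{definition}
An \emph{unfolding} is a rooted tree in which every node $X$ has at most two children and a \emph{bag} $Q_X\subseteq V$. Some leaves are \emph{copies} of edges, and the bag of a copy consists of the two endpoints. Every commodity $k$ has its own node $X_k$, whose bag contains $s_k$ and $t_k$.

An \emph{$X$-walk} is a walk between two points of $Q_X$ that is a concatenation of slow links, of $Y$-walks for children $Y$ of $X$, and, if $X$ is a copy of $e$, of the edge $e$. Thus every traversal of an edge belongs to a specific copy. A \emph{lift} of an $s_k$--$t_k$ path $P$ is an $X_k$-walk from $s_k$ to $t_k$ that consists of the links of $P$, each used once, and additional slow links. The total $\rho$-length of the additional links is the \emph{excess} of the lift.
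\end{definition}

In the following lemma it is essential that (ii) holds for all paths simultaneously.

\begin{lemma}\label{lem:unfold}
For $\xi\in(0,1]$ there is a random unfolding with $O(N^2)$ nodes in expectation such that
\begin{enumerate}
\item[(i)] every bag has at most $\omega=(2\Gamma\log n/\xi)^{O(1)}$ points;
\item[(ii)] every simple $s_k$--$t_k$ path $P$ with $\rho(P)\le\Gamma\rho_k$ has a lift of excess at most $\xi\rho_k$;
\item[(iii)] every edge $e$ has $m_e\ge1$ copies, and $\E[m_e]\le1+\xi$.
\end{enumerate}
It can be sampled in time polynomial in $N$, $1/\xi$ and its size.
\end{lemma}

\begin{proof}
Let $r_0$ be half the least distance in $V$, let $r_i=2^ir_0$, and let $H=O(N)$ be the least index with $r_H\ge\Gamma\max\rho$. Put
\[
J=\lceil 6\cdot32^\kappa\log n/\xi\rceil,\qquad R_i=4Jr_i,\qquad \beta=\frac{\xi}{112\,\Gamma\lceil\log n\rceil}.
\]
Lemma~\ref{lem:partition} in the appendix provides random partitions $\mathcal P_1,\dots,\mathcal P_{H-1}$ of $V$ with two properties. Each part of $\mathcal P_i$ lies in a ball of radius $R_i$. The number $m_i(p)$ of parts of $\mathcal P_i$ that meet $\Ball(p,r_i)$ satisfies $\E[\prod_im_i(p)]\le1+\xi$.

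\emph{Clusters.} For $A\in\mathcal P_i$ let $A^+$ be the set of points within distance $r_i$ of $A$. The only cluster of level $H$ is $V$. The children of a cluster $C$ of level $i\ge2$ are the non-empty sets $C\cap A^+$ with $A\in\mathcal P_{i-1}$, and they have level $i-1$. Choosing $A\ni p$ shows that
\begin{equation}\label{eq:cover}
\text{for every $p\in C$, some child of $C$ contains $C\cap\Ball(p,r_{i-1})$.}
\end{equation}
By induction, every ball of radius $r_i$ lies in some cluster of level $i$. A point $p$ lies in exactly $\prod_{j=i}^{H-1}m_j(p)$ clusters of level $i$.

Let $\pi_i$ map each point to a nearest point of a $\beta r_i$-net, and put $Q_C=\pi_i(C)$ for a cluster $C$ of level $i$. This set lies in a ball of radius $3R_i$, so $|Q_C|\le(48J/\beta)^\kappa$ by \eqref{eq:packing}.

An edge with $r_{i-1}<\rho_e\le r_i$ gets one copy for each cluster of level $i$ that contains both its endpoints. This gives (iii). A commodity with $r_{i-1}<\Gamma\rho_k\le r_i$ is attached to one cluster of level $i$ that contains $\Ball(s_k,r_i)$.

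\emph{The tree.} Replace each cluster $C$ by a chain of nodes. The lowest is a leaf with bag $Q_C$. For each child cluster of $C$ and each copy belonging to $C$, add a node with bag $Q_C$. Its two children are the previous node of the chain and either the top node of that child cluster or that copy. Finally, for each commodity $k$ attached to $C$, add a node $X_k$ with bag $Q_C\cup\{s_k,t_k\}$ whose only child is the previous node. This gives (i), and the expected size is $O(nH+|E|+|K|)$.

Call a walk a \emph{$C$-walk} if it is a concatenation of pieces between points of $Q_C$, where each piece is a slow link, a copy belonging to $C$, or a $C'$-walk of a child cluster $C'$, possibly preceded and followed by a slow link. By induction, a $C$-walk is an $X$-walk for the top node $X$ of its chain, and for every node $X_k$ in that chain.

\emph{Lifts.} Let $C$ have level $i$, and let $P'$ be a path from $p$ to $q$ inside $C$ with $\rho(P')\le r_i$. We construct a $C$-walk from $\pi_i(p)$ to $\pi_i(q)$. Cut $P'$ greedily into pieces: the next piece is the longest prefix of length at most $r_{i-1}$, or the first link alone if that link is longer than $r_{i-1}$. Two consecutive pieces have total length greater than $r_{i-1}$, so there are at most $1+2\rho(P')/r_{i-1}$ pieces.

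A piece consisting of one long link is a slow link or has a copy belonging to $C$. For $i=1$ all pieces are of this kind. Any other piece lies in a child cluster by \eqref{eq:cover}, and we treat it recursively. We then join both ends of each piece by slow links to the images under $\pi_i$ of its original endpoints. This adds length at most $2(\beta r_i+\beta r_{i-1})=3\beta r_i$ per piece.

Now let $P$ be as in (ii), and let $k$ be attached to a cluster of level $j$. The path $P$ lies in this cluster, and $\rho(P)\le r_j<2\Gamma\rho_k$. Apply the construction to $P$ and connect $s_k$ and $t_k$ to the ends of the result. Let $\nu_i$ be the total number of pieces cut at level $i$, with $\nu_{j+1}=1$. Then $\nu_i\le\nu_{i+1}+2r_j/r_{i-1}$, which gives $\nu_i\le8\cdot2^{j-i}$. Also $\nu_i\le n$, because $P$ is simple. The excess is therefore at most
\[
2\beta r_j+3\beta r_j\sum_{l\ge0}\min\{8,\,n2^{-l}\}
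\le\beta r_j\bigl(24\lceil\log n\rceil+8\bigr)\le\xi\rho_k .\qedhere
\]
\end{proof}

\subsection{The Dynamic Program}

\begin{proposition}\label{pro:dp}
Let the options be listed explicitly and let $\gamma\in(0,1]$. In time $\exp((\lambda\log N/\gamma)^{O(1)})$, a randomized algorithm outputs a list of certificates, each with an upper bound $U$ on its value, such that the following holds. For every fixed short certificate $(x^*,u^*,L^*)$ of value $\val^*\le2\Gamma\Lambda$, with probability at least $1/2$ some entry satisfies
\[
C^Z(x)\le C^Z(x^*)\qquad\text{and}\qquad U\le\val^*+\gamma\Lambda .
\]
\end{proposition}

Put $\xi=\gamma/(24\lambda\Gamma)$ and sample an unfolding. Stop if its number $M$ of nodes exceeds four times the bound on its expectation; this has probability at most $1/4$. Assume $\omega\ge2$ and let $\delta=1/\lceil3M\omega^2/\xi\rceil$. For points $p\ne q$, an \emph{admissible load} is a multiple of $\delta\Lambda/\rho(p,q)$ between $0$ and $4\Gamma\Lambda/\rho(p,q)$. An \emph{admissible length} is a multiple of $\delta\rho(p,q)$ between $\rho(p,q)$ and $\Gamma\rho(p,q)$.

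A \emph{labeling} gives each node $X$ an admissible load $f_X(p,q)$ and an admissible length $D_X(p,q)$ for all distinct $p,q\in Q_X$. It gives each copy $X$ of an edge $e$ also an option $x_X$, an admissible load $u_X$ and an admissible length $L_X$. If $m_e>1$, then $x_X$ must be the default option and $u_X$ must be $0$.

The \emph{local network} of $X$ has vertex set $V$ and the following arcs:
\begin{itemize}
\item every slow link $a$, with length $\Gamma\rho_a$, infinite capacity and unit cost $\lambda\rho_a$;
\item for each child $Y$ and distinct $p,q\in Q_Y$, an arc from $p$ to $q$ with length $D_Y(p,q)$, capacity $f_Y(p,q)$ and cost $0$;
\item if $X$ is a copy of $e$, the arc $e$ with length $L_X$, capacity $u_X$ and cost $0$.
\end{itemize}
The labeling is \emph{consistent} if every $D_X(p,q)$ is at most the distance from $p$ to $q$ in the local network of $X$. Let $\mu_X$ be the least cost of a multicommodity flow in this network that sends $f_X(p,q)$ from $p$ to $q$ for all pairs and, if $X=X_k$, also $(1+\eta)d_k$ from $s_k$ to $t_k$. This is a linear program. The \emph{local term} of $X$ is
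\[
c_X=\mu_X+\underbrace{h_e(x_X,u_X,L_X)}_{\text{if $X$ is a copy of $e$}}-\underbrace{d_kD_X(s_k,t_k)}_{\text{if }X=X_k}.
\]
The construction cost of the labeling is the sum of the costs of the options $x_X$.

\begin{lemma}\label{lem:sound}
From a consistent labeling one can compute a certificate with the same construction cost and with value at most $\sum_Xc_X+\Gamma\xi\Lambda$.
\end{lemma}

\begin{proof}
All copies of an edge have the same option, which defines $x$. To define $u$, take optimal flows in all local networks and proceed from the leaves upward. The flow on the arc $(p,q)$ of a child $Y$ is at most $f_Y(p,q)$, so we can replace it by the corresponding share of the $p$--$q$ flow already built for $Y$. In the end every commodity $k$ sends $(1+\eta)d_k$. The slow links contribute at most $\sum_X\mu_X$ to the value. An edge with a single copy $X$ carries at most $u_X$, and the other edges carry nothing.

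Let $L_e$ be the largest $L_X$ over the copies of $e$. As all terms are non-negative, $h_e(x_e,u_e,L_e)$ is at most the sum of $h_e(x_X,u_X,L_X)$ over these copies.

Measure $X$-walks by giving each copy $Y$ the length $L_Y$ and each slow link $a$ the length $\Gamma\rho_a$. By consistency and induction, every $X$-walk from $p$ to $q$ has length at least $D_X(p,q)$. Let $P$ be a simple $L$-shortest path from $s_k$ to $t_k$. Then $\rho(P)\le\dist_L(s_k,t_k)\le\Gamma\rho_k$, so $P$ has a lift of excess at most $\xi\rho_k$. Since no copy of $e$ is longer than $L_e$,
\[
D_{X_k}(s_k,t_k)\le\dist_L(s_k,t_k)+\Gamma\xi\rho_k .
\]
Multiplying by $d_k$ and summing proves the lemma.
\end{proof}

\begin{lemma}\label{lem:complete}
With probability at least $3/4$ over the unfolding, there is a consistent labeling of construction cost at most $C^Z(x^*)$ with
$\sum_Xc_X+2M\delta\Lambda\le\val^*+23\lambda\Gamma\xi\Lambda$.
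\end{lemma}

\begin{proof}
\emph{Options and lengths.} The copy of an edge with $m_e=1$ gets the option $x_e^*$, and all other copies get the default option. Every copy of $e$ gets the length $L_e^*$, rounded down to an admissible length. From the leaves upward, let $D_X$ be the distance in the local network, rounded down to an admissible length. This is possible because the distance lies in $[\rho(p,q),\Gamma\rho(p,q)]$ and $1/\delta$ is an integer. Each rounding loses at most a factor $1-\delta$, so $D_X(p,q)\ge(1-\delta)^{M+1}\dist_{L^*}(p,q)$. Compared with $\val^*$, the commodity terms therefore grow by at most $(M+1)\delta\Gamma\Lambda$ in total.

\emph{Loads.} Replace every path of $u^*$ by its lift. The additional slow links cost at most $2\lambda\xi\Lambda$. Then replace each traversal of an edge with $m_e>1$ by the parallel slow link. The resulting flow has total $\rho$-length at most $2(\Gamma+\xi)\Lambda\le4\Gamma\Lambda$.

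Fix for every lift its recursive decomposition into walks of the nodes. Let $f_Y(p,q)$ be the total flow on the $Y$-walks from $p$ to $q$ that occur as constituents of walks of the parent of $Y$, with $f=0$ at the root. Let $u_X=u_e^*$ if $X$ is the only copy of $e$. These loads are within the admissible range. The decompositions give feasible flows in all local networks, and their costs add up to the cost of all slow links used.

Now round all loads down to admissible ones. Flow that no longer fits on an arc moves to the parallel slow link, at a cost of at most $\lambda\delta\Lambda$ per rounded entry. This adds at most $M(\omega^2+1)\lambda\delta\Lambda$.

\emph{Edges with several copies.} Let $b_e$ be the $B^*$-term of $h_e(x_e^*,u_e^*,L_e^*)$. If $m_e=1$, the copy of $e$ contributes at most $h_e(x_e^*,u_e^*,L_e^*)$. If $m_e>1$, each copy contributes at most $b_e$ by Assumption~\ref{ass}(ii), and the diverted flow costs $\lambda\rho_eu_e^*$. The total increase is thus at most
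\[
\sum_e(m_e-1)\,(b_e+\lambda\rho_eu_e^*).
\]
We have $\sum_eb_e\le\val^*+\Gamma\Lambda\le3\Gamma\Lambda$, and $\sum_e\rho_eu_e^*\le2\Gamma\Lambda$ because the certificate is short. By Lemma~\ref{lem:unfold}(iii), the expected increase is at most $5\lambda\Gamma\xi\Lambda$. By Markov's inequality it is at most $20\lambda\Gamma\xi\Lambda$ with probability at least $3/4$.

The two rounding losses and $2M\delta\Lambda$ add up to at most $3M\omega^2\lambda\delta\Lambda\le\lambda\xi\Lambda$. Adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:dp}]
Round each local term $c_X$ to a multiple of $\delta\Lambda$ in $[c_X,c_X+2\delta\Lambda]$, and forbid rounded terms above $5\Gamma\Lambda$. The negative parts of all local terms sum to at least $-\Gamma\Lambda$. Hence the labeling of Lemma~\ref{lem:complete} has all $c_X\le4\Gamma\Lambda$ and is not forbidden, and a sum of rounded terms takes only $O(M\Gamma/\delta)$ values.

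Consistency at $X$ and the term $c_X$ depend only on the labels of $X$ and its children. For each node, each of its labels, and each value of the rounded sum over its subtree, we compute from the leaves upward the least construction cost of a consistent labeling of the subtree. A node has at most $N(5\Gamma/\delta)^{O(\omega^2)}$ labels, which gives the running time.

For every entry at the root, output the certificate of Lemma~\ref{lem:sound}, with $U$ equal to the rounded sum plus $\Gamma\xi\Lambda$. With probability at least $1/2$ the algorithm does not stop early and Lemma~\ref{lem:complete} applies. Some entry then has construction cost at most $C^Z(x^*)$ and $U\le\val^*+24\lambda\Gamma\xi\Lambda=\val^*+\gamma\Lambda$.
\end{proof}

\subsection{Proofs of the Theorems}

For \eqref{nd} we select the entry of the list that minimizes $U/\eta+C^Z(x)$. For \eqref{bnd} we select the entry that minimizes $U$ among those within the budget. If there is no such entry, we return the default design.

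\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\epsilon/(4\Delta)$, $\gamma=\eta^2/2$ and $\lambda=\Gamma$. Apply Proposition~\ref{pro:dp} to the options of Lemma~\ref{lem:finite}. Fix a feasible pair $(x^*,v^*)$ of objective value at most $(1+\epsilon/8)\OPT$. Lemma~\ref{lem:finite} gives a short certificate of value at most $\eta(1+\eta)^\Delta C^R(v^*,x^*)+\gamma\Lambda\le2\Gamma\Lambda$. So with probability at least $1/2$ some entry has $C^Z(x)\le C^Z(x^*)$ and
\[
U/\eta\le(1+\eta)^\Delta C^R(v^*,x^*)+\eta\Lambda\le(1+3\epsilon/4)\,C^R(v^*,x^*).
\]
By Lemma~\ref{lem:upper}, every Wardrop flow of the selected design has objective value at most $(1+3\epsilon/4)(1+\epsilon/8)\OPT\le(1+\epsilon)\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
Put $\eta=\epsilon$, $\gamma=\eta^2$ and $\lambda=\Gamma$. Let $(x^*,u^*)$ be optimal for the demands $(1+\eta)d_k$. The certificate of Lemma~\ref{lem:lower}(b) has value at most $\Gamma\Lambda$. So with probability at least $1/2$ some entry has $C^Z(x)\le C^Z(x^*)$ and
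\[
U/\eta\le C^R(u^*,x^*)/(1+\eta)+\eta\Lambda\le C^R(u^*,x^*),
\]
where we used $C^R(u^*,x^*)\ge(1+\eta)\Lambda$. Lemma~\ref{lem:upper} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Add a fictitious slow mode of factor $\Gamma$ and proceed as for Theorem~\ref{thm:main}, but with $\lambda=6\Gamma^2$. The Wardrop flow of a design of slowdown at most $\Gamma$ remains a Wardrop flow and uses no slow link, so Lemma~\ref{lem:finite} applies to it. With probability at least $1/2$, the selected certificate $(x,u,L)$ therefore has $\val/\eta+C^Z(x)$ within the claimed bound. It remains to remove the slow links from $u$.

For each edge with $w_e<\infty$, compute $y_e'$ such that $w_e':=\hat S_e(y_e')+\ell_e/y_e'\le2w_e$. Then compute $y_e$ with $\Gamma w_e'\le\hat S_e(y_e)\le2\Gamma w_e'$. We have $y_e\ge y_e'$, so $\ell_e/y_e\le w_e'$. Also $\hat S_e(y_e)\ge\Gamma\rho_e\ge L_e$.

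Let $F_e(y)=\int_0^y\hat S_e$ and $F_e^*(L)=\sup_{y\ge0}(Ly-F_e(y))$. Then $B_e(u,z)=zF_e(u/z)$ and $B_e^*(L,z)=zF_e^*(L)$. The first function is convex and positively homogeneous in $(u,z)$, hence subadditive. Adding $\sigma$ units of flow and $\sigma/y_e$ units of capacity to $e$ thus raises $h_e$ by at most
\[
\frac{\sigma}{y_e}\bigl(F_e(y_e)+F_e^*(L_e)\bigr)\le\frac{\sigma}{y_e}\bigl(F_e(y_e)+F_e^*(\hat S_e(y_e))\bigr)=\sigma\hat S_e(y_e)\le2\Gamma w_e'\sigma .
\]
It raises the construction cost by at most $w_e'\sigma$.

Move the flow $\sigma$ of each slow link $(p,q)$ to a $p$--$q$ path with $\sum w_e'\le2\Gamma\rho(p,q)$, adding capacity in this way. The quantity $\val+\eta C^Z$ loses $\lambda\rho(p,q)\sigma$ and gains at most $3\Gamma\sigma\sum w_e'\le\lambda\rho(p,q)\sigma$, so it does not increase. The new flow uses no slow link, and the second statement of Lemma~\ref{lem:upper} bounds the cost of the new design in the original network.
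\end{proof}

\section{Conclusion}

On geometric networks with bounded slowdown, bilevel network design can be approximated arbitrarily well, for any number of commodities and for capacities, closures and tolls together. The $\classAPX$-hardness of CNDP thus depends on high dimension or on unbounded differences in speed.

Our running time is quasi-polynomial with a large exponent, so the scheme is not a practical method, and we do not obtain a polynomial-time scheme. The obstacle is that a path is rerouted at about $\log n$ scales, which forces bags of polylogarithmic size. Whether this can be avoided is the main open question. It would also be interesting to know whether planarity can replace bounded doubling dimension when there are few commodities.

\begin{thebibliography}{99}\small
\bibitem{AL79} M.~Abdulaal and L.~J. LeBlanc. Continuous equilibrium network design models. \emph{Transportation Res. B}, 13, 1979.
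\bibitem{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.}, 237, 2000.
\bibitem{Arora98} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45, 1998.
\bibitem{BM04} Y.~Bartal and M.~Mendel. Multiembedding of metric spaces. \emph{SIAM J. Comput.}, 34, 2004.
\bibitem{BMW56} M.~Beckmann, C.~B. McGuire, and C.~B. Winsten. \emph{Studies in the Economics of Transportation}. Yale University Press, 1956.
\bibitem{BLS} U.~Bhaskar, K.~Ligett, and L.~J. Schulman. The network improvement problem for equilibrium routing. arXiv:1307.3794, 2013.
\bibitem{Braess68} D.~Braess. \"Uber ein Paradoxon aus der Verkehrsplanung. \emph{Unternehmensforschung}, 12, 1968.
\bibitem{CKR04} G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 34, 2005.
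\bibitem{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.}, 69, 2004.
\bibitem{FL21} A.~Filtser and H.~Le. Clan embeddings into trees, and low treewidth graphs. In \emph{Proc. STOC}, 2021.
\bibitem{FKS12} D.~Fotakis, A.~C. Kaporis, and P.~G. Spirakis. Efficient methods for selfish network design. \emph{Theoret. Comput. Sci.}, 448, 2012.
\bibitem{GHK} M.~Gairing, T.~Harks, and M.~Klimm. Complexity and approximation of the continuous network design problem. arXiv:1307.4258, 2013.
\bibitem{HKKM15} T.~Harks, I.~Kleinert, M.~Klimm, and R.~H. M\"ohring. Computing network tolls with support constraints. \emph{Networks}, 65, 2015.
\bibitem{HOS08} M.~Hoefer, L.~Olbrich, and A.~Skopalik. Taxing subnetworks. In \emph{Proc. WINE}, 2008.
\bibitem{Marcotte86} P.~Marcotte. Network design problem with congestion effects: A case of bilevel programming. \emph{Math. Programming}, 34, 1986.
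\bibitem{MN07} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 9, 2007.
\bibitem{MYB01} Q.~Meng, H.~Yang, and M.~G.~H. Bell. An equivalent continuously differentiable model and a locally convergent algorithm for the continuous network design problem. \emph{Transportation Res. B}, 35, 2001.
\bibitem{Roughgarden06} T.~Roughgarden. On the severity of Braess's paradox: Designing networks for selfish users is hard. \emph{J. Comput. System Sci.}, 72, 2006.
\bibitem{RT02} T.~Roughgarden and \'E.~Tardos. How bad is selfish routing? \emph{J. ACM}, 49, 2002.
\bibitem{Talwar04} K.~Talwar. Bypassing the embedding: Algorithms for low dimensional metrics. In \emph{Proc. STOC}, 2004.
\bibitem{Wardrop52} J.~G. Wardrop. Some theoretical aspects of road traffic research. \emph{Proc. Inst. Civil Engineers, Part II}, 1, 1952.
\bibitem{YB98} H.~Yang and M.~G.~H. Bell. Models and algorithms for road network design: A review and some new developments. \emph{Transport Reviews}, 18, 1998.
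\end{thebibliography}

\appendix
\setcounter{section}{1}
\setcounter{definition}{0}
\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
Let $\mathcal G=(I,A)$ be a simple graph with arbitrarily oriented edges, and let $\vc(\mathcal G)$ be the size of its smallest vertex cover. For $i\in I$ create two points $i^-,i^+$. Let $\rho$ be any metric on these points with all distances at least $1$ and
\begin{equation}\label{eq:metric}
\rho(i^-,i^+)=1\ \ (i\in I),\qquad \rho(i^+,j^-)=1,\ \ \rho(i^-,j^+)=3\ \ ((i,j)\in A).
\end{equation}
One such metric, $\rho_0$, is the distance in the undirected graph formed by the pairs $\{i^-,i^+\}$ and $\{i^+,j^-\}$, truncated at $3$. Indeed, this graph is bipartite and does not contain $\{i^-,j^+\}$ for $(i,j)\in A$.

For $i\in I$ add a \emph{vertex edge} $e_i=(i^-,i^+)$ with $\hat S(y)=1+y$ and $\ell=1$. For $(i,j)\in A$ add a \emph{private edge} $(i^-,j^+)$ with $\hat S(y)=8.1+y/20$ and $\ell=1/20$. For each of these edges add a commodity of demand $1$ between its endpoints, called commodity $i$ or $(i,j)$. We claim that
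\begin{equation}\label{eq:opt}
\OPT=3|I|+8.2|A|+0.1\vc(\mathcal G).
\end{equation}

Given a vertex cover $I'$, close $e_i$ for $i\in I'$ and give all other edges capacity $1$. Route commodity $i\in I'$ on its slow link and every other commodity on its own edge. Open vertex edges have latency $2$ and total cost $3$. Private edges have latency $8.15$ and total cost $8.2$. Commodity $i$ is in equilibrium, since every link leaving $i^-$ other than $e_i$ has latency at least $3.1$.

For commodity $(i,j)$ consider a path without private edges. If it has at most one vertex edge, its latency is at least $2+2\cdot3.1=8.2$. Otherwise it has a slow link between two vertex edges, and it also starts or ends with a slow link, because $e_i$ or $e_j$ is closed. Its latency is then at least $4+6.2$. So the flow is a Wardrop flow, and ``$\le$'' holds in \eqref{eq:opt}.

Conversely, take any design and Wardrop flow. Charge each unit of flow on an edge with flow-to-capacity ratio $y$ the amount $\hat S(y)+\ell/y$, and each unit on a slow link its latency. The charges sum to at most the total cost. A vertex edge charges at least $3$, and at least $3.1$ if $y\ge1.5$. A private edge charges at least $8.2$.

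Let $I'$ be the set of $i$ for which $e_i$ is closed or has $y\ge1.5$. Commodity $i$ pays at least $3$, and at least $3.1$ if $i\in I'$. A path of commodity $(i,j)$ without private edges is charged at least $3\rho(i^-,j^+)=9$, so this commodity always pays at least $8.2$. If $i,j\notin I'$, the path through $e_i$, a slow link and $e_j$ has latency below $8.1$. Commodity $(i,j)$ then uses no private edge and pays at least $9$. Adding to $I'$ one endpoint of each such edge gives a vertex cover, which proves ``$\ge$''.

Vertex cover is $\classAPX$-hard on cubic graphs~\cite{AK00}. For these graphs $3|I|+8.2|A|\le30.6\vc(\mathcal G)$, so \eqref{eq:opt} with $\rho=\rho_0$ gives $\classAPX$-hardness.

For the second statement, place vertex $i$ of a cubic graph at $(i,i)\in\mathbb Z^2$. Draw each edge $\{i,j\}$ with $i<j$ along the grid via the corner $(j,i)$. Subdivide it once at each interior grid point and once more at the corner. This uses $2(j-i)$ new vertices, so the vertex cover number grows by exactly $j-i$. In the resulting graph $\mathcal G$, each grid point holds at most seven vertices, and adjacent vertices have $\ell_\infty$-distance at most $1$.

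Give $i^-$ and $i^+$ the position of $i$, and let $\rho$ be the maximum of $\rho_0$ and the $\ell_\infty$-distance of the positions. This metric satisfies \eqref{eq:metric}. Its balls of radius below $6$ have boundedly many points, and its balls of radius at least $3$ are $\ell_\infty$-balls. So its doubling dimension is bounded. All numbers are polynomially bounded, and \eqref{eq:opt} gives strong $\classNP$-hardness.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:finite}}

\begin{proof}
An edge with toll at least $\Gamma\rho_e$ is never used, so we may assume $\bar\tau_e\le\Gamma\rho_e$. Let $\gamma'=\gamma/(8\lambda\Gamma)$ and $\bar d=\sum_kd_k$. Keep the toll $\bar\tau_e$ and the multiples of $\gamma'\rho_e$ below it.

A finite set $Z_e$ is kept as it is. If $Z_e$ is an interval, choose $y_e$ with $\hat S_e(y_e)\ge\Gamma\rho_e$, and choose powers $z^-\le z^+$ of $1+\gamma'$ with
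\[
2\lambda\rho_ey_ez^-\le\frac{\gamma\Lambda}{2|E|},\qquad \hat S_e(2\bar d/z^+)\le\hat S_e(0)+\gamma'\rho_e .
\]
Keep $z_e^0$ and the powers of $1+\gamma'$ in $Z_e\cap[z^-,z^+]$. These are polynomially many.

In the certificate $(x,u,L)$ of Lemma~\ref{lem:lower}(a), round each toll up, and round each capacity $z$ down to a kept value $\hat z$. Neither the construction cost nor the $B^*$-terms increase. Rounding the toll of $e$ adds at most $\gamma'\rho_eu_e$. For a rounded capacity there are three cases.
\begin{enumerate}
\item If $z\ge z^+$, then $\hat z\ge z^+$. As $u_e\le2\bar d$, the $B$-term grows by at most $\gamma'\rho_eu_e$.
\item If $z^-\le z<z^+$, then $\hat z/z\ge1-\gamma'$. Move the share $1-\hat z/z$ of $u_e$ to the parallel slow link. The $B$-term is multiplied by $\hat z/z$, and the slow link adds at most $\lambda\gamma'\rho_eu_e$.
\item If $z<z^-$, move all of $u_e$ to the slow link. A used edge has latency at most $\Gamma\rho_e$ in the Wardrop flow, so $u_e\le2y_ez^-$. This adds at most $\gamma\Lambda/(2|E|)$.
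\end{enumerate}
The certificate stays short. Since $\sum_e\rho_eu_e\le2\Gamma\Lambda$, its value grows by at most $2\lambda\gamma'\cdot2\Gamma\Lambda+\gamma\Lambda/2=\gamma\Lambda$.
\end{proof}

\subsection*{Additional Material for the Proof of Lemma~\ref{lem:unfold}}

\begin{lemma}\label{lem:partition}
With $r_i$, $J$ and $R_i$ as in the proof of Lemma~\ref{lem:unfold}, one can sample partitions $\mathcal P_i$ of $V$ whose parts lie in balls of radius $R_i$, such that $\E[\prod_im_i(p)]\le1+\xi$ for every $p\in V$.
\end{lemma}

\begin{proof}
The levels are sampled independently. Fix $i$ and write $r=r_i$ and $R=R_i=4Jr$. Let $\varphi$ map each point to a nearest point of an $(R/8)$-net. Choose a uniformly random order of $V$, and let $T=R/2+(2j-1)r$ for a uniformly random $j\in\{1,\dots,J\}$. Assign each point $q$ to the net point $\varphi(c)$, where $c$ is the first point in the order with $\rho(q,\varphi(c))\le T$. Such a point exists because $c=q$ qualifies. The points assigned to one net point form a part.

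Points of $\Ball(p,r)$ are assigned to net points within distance $T+r\le R$ of $p$. Hence $m_i(p)\le32^\kappa$ by \eqref{eq:packing}.

Let $a(t)$ be the number of points $c$ with $\rho(p,\varphi(c))\le t$. Consider the first $c$ with $\rho(p,\varphi(c))\le T+r$. If it even satisfies $\rho(p,\varphi(c))\le T-r$, then all of $\Ball(p,r)$ is assigned to $\varphi(c)$. So, given $T$,
\[
\Pr[m_i(p)>1]\le1-\frac{a(T-r)}{a(T+r)}\le\ln\frac{a(T+r)}{a(T-r)} .
\]
The $J$ intervals $[T-r,T+r]$ tile $[R/2,R]$. Averaging over them gives
\[
\Pr[m_i(p)>1]\le\frac1J\ln\frac{a(R)}{a(R/2)}\le\frac1J\ln\frac{|\Ball(p,2R_i)|}{|\Ball(p,R_i/4)|}.
\]
The sum of these bounds over $i$ telescopes to at most $3\ln n/J$. By independence,
\[
\E\Bigl[\prod_im_i(p)\Bigr]\le\prod_i\bigl(1+32^\kappa\Pr[m_i(p)>1]\bigr)\le e^{\xi/2}\le1+\xi .\qedhere
\]
\end{proof}

\end{document}
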